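\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Fb}{\overline F}
\newcommand{\Ot}{\widetilde O}

\title{Monotonicity of the mean in the random assignment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write \(C_n\) for the optimal value of the \(n\times n\) assignment
problem with independent costs, uniform on \([0,1]\).  Simulations going
back to Donath (1969) suggest that \(\E C_n\) increases with \(n\).  We
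prove that it does so at every step:
\[
 \E C_n-\E C_{n-1}\ge\frac1{n(n+1)}.
\]
More generally, for any cost law with increasing failure rate, the
increment is at least \(1/n\) times the mean of the smallest of \(n\)
costs.  Exponential costs give equality, so Parisi's formula is the
extremal case of an inequality.  We also show that the uniform increment
is asymptotic to \(\{1+2\zeta(3)\}/n^2\), and we find the threshold at
which smooth cost laws pass from eventually increasing to eventually
decreasing means.  The proof uses the optimal dual prices of a matrix
with one row removed.  At these prices, the choice probabilities of the
missing row are uniform on the simplex, whatever the cost law.
Two correlation inequalities for the Jacobian of the choice map then
compare the given law with the exponential one, point by point on the
simplex.
\end{abstract}

\section{Introduction}

Fill an \(n\times n\) matrix with independent nonnegative costs
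\(Y_{ij}\) having a common law \(F\), and consider the cheapest way of
giving each row its own column:
\[
 C_n=\min_{\sigma}\sum_{i=1}^nY_{i,\sigma(i)},\qquad C_0=0,
\]
where \(\sigma\) runs over the permutations of \([n]=\{1,\ldots,n\}\).
In the classical model \(F\) is uniform on \([0,1]\).  The means then
begin with \(1/2\) and \(23/30\) and converge to \(\zeta(2)\).  A larger
matrix has one more entry to pay for but offers cheaper entries, and
these two effects cancel to leading order.  It is an old question
whether the first always prevails.  We show that it does.

\begin{theorem}\label{thm:main}
For costs uniform on \([0,1]\), the sequence \(\E C_n\) is strictly
increasing.  More precisely,
\[
 \E C_n-\E C_{n-1}\ge\frac1{n(n+1)}\quad(n\ge1),
 \qquad
 n^2(\E C_n-\E C_{n-1})\longrightarrow1+2\zeta(3).
\]
\end{theorem}

Both assertions are instances of general results.  Throughout,
\(X_1,\ldots,X_n\) are independent with law \(F\), and
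\[
 \Fb(x)=\Pp(X_1>x),\qquad
 m_n=\E\min_{j\le n}X_j=\int_0^\infty\Fb(x)^n\dd x.
\]
The law has \emph{increasing failure rate} if \(\Fb\) is log-concave on
\(\R\).  This class contains every log-concave density on
\([0,\infty)\).

\begin{theorem}\label{thm:ifr}
If \(F\) has increasing failure rate, then for every \(n\ge1\),
\begin{equation}\label{eq:ifr}
 \E C_n-\E C_{n-1}\ge\frac{m_n}n.
\end{equation}
Equality holds for all \(n\) when \(F\) is exponential.
\end{theorem}

\begin{theorem}\label{thm:smooth}
Let \(F\) be an atomless law on \([0,\infty)\) with finite variance.
Suppose that near zero it has a density \(p(x)=1+bx+O(x^2)\).  Then
\[
 \E C_n-\E C_{n-1}=\frac{1+2(1+b)\zeta(3)}{n^2}+O(n^{-11/5}).
\]
\end{theorem}

Such a law therefore has eventually increasing means if
\(b>-1-1/\{2\zeta(3)\}\), and eventually decreasing means if
\(b<-1-1/\{2\zeta(3)\}\).  The density
\(\frac38e^{-x/2}+\frac58e^{-5x/2}\), for which \(b=-7/4\), is of the
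second kind.  In particular, monotonicity cannot follow from an argument
that ignores the shape of \(F\).

\subsection{AI disclosure}

This paper and its proofs were produced by an AI system, without
numerical simulation.  The account of the older literature is partly
from memory, and no proof depends on it.

\subsection{History of the question}

Kurtzberg's analysis of greedy rules bounded the uniform mean by a
multiple of \(\log n\) \cite{Kurtzberg1962}.  Donath's experiments
pointed instead to a mean that rises toward a value near \(1.6\)
\cite{Donath1969}, and Pardalos and Ramakrishnan later carried such
experiments to \(n=10^4\) \cite{PardalosRamakrishnan1993}.  Walkup
proved that the means stay below \(3\) \cite{Walkup1979}, and Karp that
they stay below \(2\) \cite{Karp1987}.  From then on, a proof of
monotonicity would have implied the existence of a limit, which was
itself a prominent problem; see Steele \cite{Steele1990,Steele1997} for
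the questions of this period.  Aldous obtained the limit by a different
route \cite{Aldous1992}.  He then proved \cite{Aldous2001} that it has
the value \(\zeta(2)\) predicted by M\'ezard and Parisi
\cite{MezardParisi1985}.  Neither proof compares consecutive sizes.

For mean-one exponential costs, monotonicity can be read off the formula
\[
 \E C_n=1+\frac14+\cdots+\frac1{n^2}.
\]
It was conjectured by Parisi \cite{Parisi1998}, extended conjecturally
by Coppersmith and Sorkin \cite{CoppersmithSorkin1999}, and proved by
Linusson and W\"astlund \cite{LinussonWastlund2004} and by Nair,
Prabhakar and Sharma \cite{NairPrabhakarSharma2005}.  W\"astlund has
since given a short proof and a recursion for the whole distribution
\cite{Wastlund2009,Wastlund2026}.  These arguments rely on the lack of
memory of the exponential law.  For other laws, replica computations give
\begin{equation}\label{eq:replica}
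 \E C_n=\zeta(2)-\frac{1+2(1+b)\zeta(3)}n+o(n^{-1})
\end{equation}
\cite{MezardParisi1987,ParisiRatieville2002,CaraccioloEtAl2017}.
Theorem~\ref{thm:smooth} agrees with the formal difference of this
expansion.  However, \eqref{eq:replica} would not decide monotonicity
even for large \(n\), because its error term can exceed a single
increment.

Two recent papers provide exact information beyond exponential costs.
Mordant \cite{Mordant2026} proved a central limit theorem for the uniform
model.  He parametrizes the cost matrix by a dual potential, a tree of
tight entries and the unused costs, and integrates out the latter; we
use this technique in Section~\ref{sec:chart}.  Xu
\cite[Section~2.1]{Xu2026}, in work on planar matching, showed that the
cells describing where a last independent source is sent have Dirichlet
masses, and expressed the mean matching cost through semidiscrete
transport.  Proposition~\ref{prop:uniform} below is this Dirichlet law,
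which we prove in the form we need.  Our contribution is the comparison
between cost laws in Sections~\ref{sec:reference}--\ref{sec:response}.
We know of no earlier proof that the uniform means increase, even for
all sufficiently large \(n\).

\subsection{Outline and strategy of the proof}

Remove the last row, and let \(T_j\) be the least cost of assigning the
other rows to the columns different from \(j\).  These variables were
central in \cite{NairPrabhakarSharma2005}.  They act as prices: the last
row chooses the column that minimizes \(T_j+Y_{nj}\).  Since each \(T_j\)
is distributed as \(C_{n-1}\), one finds
\begin{equation}\label{eq:outline}
 \E C_n-\E C_{n-1}=m_n-\E B(T),
\end{equation}
where \(B(t)\) is the mean saving that a row makes because the prices
\(t_j\) are unequal.  For uniform costs, both terms on the right are
asymptotic to \(1/n\), while their difference has order \(n^{-2}\).
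The saving must therefore be bounded with almost no loss.

\medskip

Let \(\pi(t)\) be the vector of probabilities with which a fresh row
chooses the columns at prices \(t\).  Section~\ref{sec:chart} computes
the density of the price differences.  It is a spanning-tree polynomial
in the conductances \(K_{jl}=\partial\pi_j/\partial t_l\), hence a
multiple of the Jacobian of \(\pi\).  Thus \(\pi(T)\) is uniform on the
simplex, and different cost laws can be compared at equal choice
probabilities.

\medskip

For exponential costs, the saving is an explicit function \(V\) of the
choice probabilities.  Section~\ref{sec:reference} computes its gradient
and shows that its mean on the simplex is \((n-1)/n^2\).
Section~\ref{sec:comparison} contains the main step: when the failure
rate increases,
\[
 B(t)\le nm_n\,V(\pi(t))\qquad\text{for every }t.
\]
Inserting this in \eqref{eq:outline} leaves exactly \(m_n/n\).

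\medskip

Section~\ref{sec:response} expands the same two quantities to first
order in the slope of the hazard rate at zero.  The coefficient is a
logistic integral equal to \(2\zeta(3)\).
Section~\ref{sec:completion} removes the regularity assumptions and
assembles the three theorems.

\section{The price chart and its exact density}
\label{sec:chart}

\subsection{Adding one row}

Fix \(n\ge2\), and let \(F\) be an atomless law on \([0,\infty)\) with
finite mean.  For \(t\in\R^n\), put \(M_t=\min_j(t_j+X_j)\), and let
\(J_t\) be the almost surely unique minimizing index.  Define
\[
 \Psi(t)=\E M_t,\qquad \pi_j(t)=\Pp(J_t=j),\qquad
 S_t(x)=\Pp(M_t>x)=\prod_j\Fb(x-t_j).
\]
With \(\bar t=n^{-1}\sum_jt_j\), the saving is
\[
 B(t)=m_n+\bar t-\Psi(t).
\]
It is symmetric in the coordinates and vanishes at \(0\).  Both \(B\)
and \(\pi\) are unchanged when a constant is added to all prices.

\begin{lemma}[One more row]\label{lem:row}
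We have
\begin{equation}\label{eq:increment}
 \E C_n-\E C_{n-1}=\E\{\Psi(T)-\bar T\}=m_n-\E B(T).
\end{equation}
Moreover, \(t_j\le t_l\) implies \(\pi_j(t)\ge\pi_l(t)\).
\end{lemma}

\begin{proof}
Splitting according to the column given to row \(n\) yields
\(C_n=\min_j(T_j+Y_{nj})\).  That row is independent of \(T\), so
\(\E C_n=\E\Psi(T)\).  Also \(\E T_j=\E C_{n-1}\) for each \(j\), which
proves \eqref{eq:increment}.  If \(t_j\le t_l\) and \(l\) is the unique
minimizer, exchanging \(X_j\) and \(X_l\) makes \(j\) the unique
minimizer.  The exchange preserves the law of the row.
\end{proof}

Call \(F\) \emph{regular} if \(\Fb(x)=\exp\{-\int_0^xr\}\) for
\(x\ge0\), where the hazard rate \(r\) is continuous on \([0,\infty)\)
and lies between two positive constants.  We set \(r=0\) on
\((-\infty,0)\), so that \(p=r\Fb\) is the density on all of \(\R\).  Then
\[
 \pi_j(t)=\int_\R r(x-t_j)S_t(x)\dd x>0.
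\]
For \(j\ne l\), define the conductance
\begin{equation}\label{eq:K}
 K_{jl}(t)=\int_\R r(x-t_j)r(x-t_l)S_t(x)\dd x>0.
\end{equation}

\begin{lemma}[Derivative of the choice map]\label{lem:derivative}
If \(F\) is regular, then \(\nabla\Psi=\pi\), the map \(\pi\) is
continuously differentiable, and
\begin{equation}\label{eq:derivative}
 D\pi_j(t)[v]=\sum_{l\ne j}K_{jl}(t)(v_l-v_j).
\end{equation}
The restriction of \(\pi\) to \(\{t_n=0\}\) is injective.
\end{lemma}

\begin{proof}
The function \(t\mapsto M_t\) is Lipschitz.  At any given \(t\), it is
almost surely differentiable, with gradient the \(J_t\)-th unit vector.
Dominated convergence gives \(\nabla\Psi=\pi\).  Next write
\[
 \pi_j(t)=\int_0^\infty p(y)\prod_{l\ne j}\Fb(y+t_j-t_l)\dd y.
\]
The function \(\Fb\) is Lipschitz, and its derivative \(-p\) is bounded
and continuous away from zero.  Dominated convergence therefore gives
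both \eqref{eq:derivative} and the continuity of \(K_{jl}\).  Finally, if
\(v\ne0\) and \(v_n=0\), then
\[
 \{\pi(t+v)-\pi(t)\}\cdot v
 =-\int_0^1\sum_{j<l}K_{jl}(t+\lambda v)(v_j-v_l)^2\dd\lambda<0.
 \qedhere
\]
\end{proof}

\subsection{A two-by-three example}

Take \(n=3\), and suppose that the first two rows are
\[
 y=\begin{pmatrix}.1&.3&.9\\ .8&.2&.5\end{pmatrix}.
\]
Omitting each column in turn gives \(T=(.8,.6,.3)\).  After the prices
are added, the matrix becomes
\[
 (y_{ij}+T_j)_{ij}=\begin{pmatrix}.9&.9&1.2\\ 1.6&.8&.8\end{pmatrix}.
\]
The first row is indifferent between columns \(1\) and \(2\), and the
second between columns \(2\) and \(3\).  The two rows thus form the edges
of a spanning tree on the columns.  The four tight entries determine the
prices, and the other two entries only need to be large enough.

\subsection{Trees as certificates}

Let \(y\) be a real \((n-1)\times n\) matrix, and define \(T(y)\) as
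above.  For \(t\in\R^n\), call \((i,j)\) \emph{tight} if \(j\) minimizes
\(y_{ij}+t_j\) in row \(i\).  We say that \(t\) \emph{certifies} \(y\) if
each row \(i\) has exactly two tight columns, forming a pair \(e_i\), and
\(e_1,\ldots,e_{n-1}\) are the edges of a spanning tree on \([n]\).  The
next lemma is a form of the tropical Cramer rule
\cite{RichterGebertEtAl2005}.  The same tree is studied in
\cite{CaraccioloSicuroSportiello2026}.

\begin{lemma}[Certificates]\label{lem:certificate}
If \(t\) certifies \(y\), then \(T(y)-t\) is a constant vector.  For
Lebesgue-almost every \(y\), the vector \(T(y)\) certifies \(y\).
\end{lemma}

\begin{proof}
Suppose that \(t\) certifies \(y\), and put \(x_i=\min_j(y_{ij}+t_j)\).
An assignment omitting column \(j\) costs at least
\(\sum_ix_i-\sum_{l\ne j}t_l\).  Root the tree at \(j\), and give row
\(i\) the endpoint of \(e_i\) farther from the root.  This assignment
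attains the bound.  Hence \(T_j-t_j=\sum_ix_i-\sum_lt_l\) for every \(j\).

For the second assertion take \(t=T(y)\), and let \(\sigma_j\) be an
optimal assignment omitting column \(j\).  We claim that each entry
\((i,k)\) of \(\sigma_j\) is tight.  Given \(l\in[n]\), form a bipartite
multigraph from \(\sigma_j\) with \((i,k)\) removed, the entry \((i,l)\),
and \(\sigma_l\).  The distinct columns \(j\) and \(k\) have degree one,
and all other rows and columns have degree two.  The multigraph is thus
a union of even cycles and one path of even length from \(j\) to \(k\).
Coloring its edges alternately splits it into an assignment omitting
\(j\) and an assignment omitting \(k\).  Therefore
\[
 (T_j-y_{ik})+y_{il}+T_l\ge T_j+T_k,
\]
that is, \(y_{ik}+T_k\le y_{il}+T_l\).  This proves the claim.

Consider now the bipartite graph of tight entries, which contains every
\(\sigma_j\).  Each component contains some column \(j\), and
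\(\sigma_j\) shows that it has one more column than it has rows.  There
is consequently only one component.  A cycle would force an alternating
sum of distinct entries of \(y\) to vanish, so outside finitely many
hyperplanes the graph is a tree, with \(2n-2\) edges.  Each row has
degree at least two, because a row with only one tight column \(j\)
could not be assigned by \(\sigma_j\).  All \(n-1\) rows therefore have
degree exactly two, and the pairs \(e_i\) form a spanning tree on \([n]\).
\end{proof}

\subsection{The law of the prices}

\begin{proposition}[Exact density]\label{prop:density}
If \(F\) is regular, the vector \((T_j-T_n)_{j<n}\) has density
\begin{equation}\label{eq:density}
 (n-1)!\sum_{\mathcal T}\prod_{\{j,l\}\in\mathcal T}K_{jl}(t)
 =(n-1)!\left|\det\left(\frac{\partial\pi_j}{\partial t_l}(t)
 \right)_{j,l<n}\right|,
\end{equation}
where \(t_n=0\) and \(\mathcal T\) runs over the spanning trees on
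\([n]\).
\end{proposition}

\begin{proof}
We follow the chart construction of \cite[Section~2]{Mordant2026}.  Fix a
spanning tree together with an ordering \(e_1,\ldots,e_{n-1}\) of its
edges.  The matrices certified with these pairs are described by
\[
 y_{ij}=x_i-t_j\quad(j\in e_i),\qquad
 y_{ij}>x_i-t_j\quad(j\notin e_i),\qquad t_n=0.
\]
Use \((t_j)_{j<n}\), \((x_i)_{i<n}\) and the nontight entries as
coordinates.  The linear map from \((t,x)\) to the tight entries is the
incidence matrix of the bipartite tree with one vertex deleted.  Its
determinant is \(\pm1\).  By Lemma~\ref{lem:certificate}, we have
\(t_j=T_j-T_n\) on each chart.  The matrix thus determines its chart, so
the charts are disjoint, and by the same lemma they cover almost every
matrix.

For fixed \(t\), integration over the remaining coordinates factors over
the rows.  A row with \(e_i=\{j,l\}\) contributes
\[
 \int_\R p(x-t_j)p(x-t_l)\prod_{k\ne j,l}\Fb(x-t_k)\dd x=K_{jl}(t).
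\]
Summing over the trees and their \((n-1)!\) orderings gives the left side
of \eqref{eq:density}.  By \eqref{eq:derivative}, \(-D\pi\) is the
Laplacian with edge weights \(K_{jl}\).  Kirchhoff's matrix-tree theorem
identifies its principal minors of order \(n-1\) with the sum over trees,
which gives the right side.
\end{proof}

\begin{proposition}[Dirichlet law; Xu \cite{Xu2026}]\label{prop:uniform}
For every atomless law \(F\) on \([0,\infty)\), the vector \(\pi(T)\) is
uniformly distributed on the simplex
\(\{q\in[0,1]^n:\sum_jq_j=1\}\).
\end{proposition}

\begin{proof}
Let \(F\) be regular.  By Lemma~\ref{lem:derivative},
Proposition~\ref{prop:density} and the change-of-variables formula,
\((\pi_j(T))_{j<n}\) has constant density \((n-1)!\) on the image of the
choice map.  This image lies in a simplex of volume \(1/(n-1)!\).  Since
the total mass is one, the law is uniform on that simplex.

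A general \(F\) is a weak limit of regular laws.  Indeed, the
nondecreasing function \(-\log\Fb\) is a pointwise limit on
\([0,\infty)\) of \(C^1\) functions that vanish at zero and have a
positive, eventually constant derivative.  Couple all costs through their
quantile functions, so that they converge almost surely.  A moment
\(\E\prod_j\pi_j(T)^{\alpha_j}\) is the probability that
\(\sum_j\alpha_j\) fresh independent rows make prescribed choices at the
prices \(T\).  The prices are continuous in the costs, and in the limit
the fresh rows almost surely have no ties.  All these moments therefore
converge, and they determine a law on the simplex.
\end{proof}

\section{An exponential reference function}
\label{sec:reference}

\subsection{Definition and mean}

For a probability vector with \(q_1\ge\cdots\ge q_n>0\), put
\begin{equation}\label{eq:V}
 s_k=kq_k+\sum_{j>k}q_j,\qquad
 V(q)=\frac1n-q_1-\sum_{k=2}^n\frac{\log s_k}{k(k-1)}.
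\end{equation}
For an unordered vector, \(s_k\) and \(V\) are defined after sorting.
With the convention \(q_{n+1}=s_{n+1}=0\),
\begin{equation}\label{eq:s-gaps}
 s_1=1,\qquad s_k-s_{k+1}=k(q_k-q_{k+1})\ge0.
\end{equation}
At the center of the simplex all \(s_k\) equal one, and \(V=0\).

\begin{lemma}[Mean of the reference function]\label{lem:meanV}
If \(q\) is uniform on the simplex, then \(s_2\ge\cdots\ge s_n\) are
distributed as \(n-1\) independent uniform variables on \([0,1]\) in
decreasing order, and
\[
 \E V(q)=\frac1n-\frac1{n^2}.
\]
\end{lemma}

\begin{proof}
Sort \(q\), and put \(d_k=k(q_k-q_{k+1})\).  This is a linear bijection
from the sorted part of the simplex onto the whole simplex, with inverse
\(q_j=\sum_{k\ge j}d_k/k\).  Hence \(d\) is uniform on the simplex, which
is the law of the spacings of \(n-1\) uniform points.  As
\(s_k=\sum_{i\ge k}d_i\), the first assertion follows.

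Write \(\mathsf H_n=\sum_{k\le n}1/k\).  Since \(\E d_k=1/n\), we have
\(\E q_1=\mathsf H_n/n\).  For \(k\ge2\), the variable \(s_k\) has law
\({\rm Beta}(n-k+1,k-1)\), so
\(-\E\log s_k=\sum_{i=1}^{k-1}1/(n-i)\).  Consequently
\[
 -\sum_{k=2}^n\frac{\E\log s_k}{k(k-1)}
 =\sum_{i=1}^{n-1}\frac1{n-i}\left(\frac1i-\frac1n\right)
 =\frac{\mathsf H_{n-1}}n.
\]
Substitution in \eqref{eq:V} gives the mean.
\end{proof}

\subsection{The gradient}

Regard the formulas in \eqref{eq:V}, without sorting, as a smooth
function of \(q\in(0,\infty)^n\).  Denote its partial derivatives by
\(z_j=z_j(q)\).

\begin{lemma}[Gradient identity]\label{lem:gradient}
At a probability vector with \(q_1\ge\cdots\ge q_n>0\), we have
\(z_1\ge\cdots\ge z_n\).  Moreover, for every \(t\in\R^n\),
\begin{equation}\label{eq:gradient}
 \sum_j\left(\frac1n-q_j\right)t_j
 =\sum_{j<l}q_l(z_j-z_l)(t_l-t_j).
\end{equation}
\end{lemma}

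\begin{proof}
The operator \(\partial/\partial q_k-\partial/\partial q_{k+1}\) sends
\(s_k\) to \(k-1\), sends \(s_{k+1}\) to \(-(k+1)\), and annihilates the
other \(s_i\).  Hence
\begin{equation}\label{eq:z-gaps}
 z_k-z_{k+1}=\frac1k\left(\frac1{s_{k+1}}-\frac1{s_k}\right)\ge0,
 \qquad 1\le k<n.
\end{equation}
For \(k=1\), the term \(-1/s_1=-1\) comes from \(-q_1\) in \eqref{eq:V}.

Put \(w_j=\sum_l\min(q_j,q_l)(z_j-z_l)\).  Separating the indices
\(l\le k\) from the indices \(l>k\) gives
\[
 w_k-w_{k+1}
 =-(q_k-q_{k+1})\sum_{l\le k}(z_l-z_k)+s_{k+1}(z_k-z_{k+1}).
\]
By \eqref{eq:s-gaps} and \eqref{eq:z-gaps},
\[
 \sum_{l\le k}(z_l-z_k)=\sum_{i<k}i(z_i-z_{i+1})=\frac1{s_k}-1,
 \qquad
 s_{k+1}(z_k-z_{k+1})=\frac{q_k-q_{k+1}}{s_k}.
\]
Thus \(w_k-w_{k+1}=q_k-q_{k+1}\).  Antisymmetry gives \(\sum_jw_j=0\), so
\(w_j=q_j-1/n\).  Grouping the terms of \(-\sum_jw_jt_j\) by unordered
pairs now proves \eqref{eq:gradient}.
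\end{proof}

\begin{remark}[Where the function comes from]
For mean-one exponential costs and increasing prices, one has
\(s_k(\pi(t))=S_t(t_k)\).  Hence
\(t_{k+1}-t_k=k^{-1}\log(s_k/s_{k+1})\), and \(V\) is the saving \(B\)
written in terms of \(\pi\).  In this case Lemma~\ref{lem:meanV} recovers
the independent exponential price gaps, of rates \(k(n-k)\), found in
\cite{NairPrabhakarSharma2005}.  Up to scaling, this is also the
reference gap law of \cite{Mordant2026}.
\end{remark}

\section{The conductance comparison}
\label{sec:comparison}

For mean-one exponential costs, \eqref{eq:K} reduces to
\(K_{jl}=\min(\pi_j,\pi_l)\).  When the hazard rate increases, we seek a
lower bound of the same form with the factor \(1/(nm_n)\).  We prove it
after averaging over the columns that are cheaper than a given one.
This average suffices, because the conductances will be tested only
against monotone weights.

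\subsection{A two-column picture}

Let \(n=2\), let the costs be uniform, and put
\(\delta=|t_1-t_2|<1\).  The dearer column is chosen with probability
\((1-\delta)^2/2\).  Integrating \(\nabla\Psi=\pi\) and using
\eqref{eq:V}, we get
\[
 B(t)=\frac{\delta^2}2-\frac{\delta^3}6,\qquad
 V(\pi(t))=-\delta+\frac{\delta^2}2-\log(1-\delta)\ge\delta^2.
\]
As \(m_2=1/3\), the bound \(B\le2m_2V\) is visible here.  At the random
prices, \(\delta=|Y_{11}-Y_{12}|\) has density \(2(1-\delta)\), so
\(\E B(T)=1/15\).  Formula \eqref{eq:increment} returns the known value
\(\E C_2=1/2+1/3-1/15=23/30\).

\subsection{The average conductance to cheaper columns}

We use Chebyshev's correlation inequality twice.  If \(\mu\) is a finite
measure on a subset of \(\R\), and \(f,g\ge0\) are both nondecreasing or
both nonincreasing, then
\begin{equation}\label{eq:chebyshev}
 \int fg\dd\mu\int\dd\mu\ge\int f\dd\mu\int g\dd\mu.
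\end{equation}
This follows by integrating \(\{f(x)-f(y)\}\{g(x)-g(y)\}\ge0\).

\begin{lemma}[Average conductance]\label{lem:conductance}
Let \(F\) be regular with nondecreasing hazard rate, and let
\(t_1\le\cdots\le t_n\).  For every \(l\ge2\), we have
\(K_{1l}(t)\ge\cdots\ge K_{l-1,l}(t)\) and
\begin{equation}\label{eq:conductance}
 \frac1{l-1}\sum_{j<l}K_{jl}(t)\ge\frac{\pi_l(t)}{nm_n}.
\end{equation}
\end{lemma}

\begin{proof}
The ordering follows from \eqref{eq:K}, since \(r(x-t_j)\) is
nonincreasing in \(j\).  Translate the prices so that \(t_l=0\).  For
\(x\ge0\), put
\[
 \rho(x)=\frac1{l-1}\sum_{j<l}r(x-t_j),\qquad
 W(x)=\exp\left\{-n\int_0^x\rho\right\}.
\]
The function \(\rho\) is nondecreasing and satisfies \(\rho\ge r\).
Therefore
\begin{equation}\label{eq:W}
 \int_0^\infty\rho W\dd x=\frac1n,\qquad
 \int_0^\infty W\dd x\le\int_0^\infty\Fb(x)^n\dd x=m_n.
\end{equation}
For \(j\ge l\), we have \(r(x-t_j)\le r(x)\le\rho(x)\).  Hence, for
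almost every \(x\ge0\),
\[
 -(\log S_t)'(x)=\sum_jr(x-t_j)\le n\rho(x)=-(\log W)'(x).
\]
It follows that \(S_t/W\) is nondecreasing on \([0,\infty)\), and so is
\(g=rS_t/W\).  Apply \eqref{eq:chebyshev} to \(\rho\) and \(g\), with
\(\mu(\mathrm dx)=W(x)\dd x\):
\[
 \int_0^\infty\rho\,rS_t\dd x\int_0^\infty W\dd x
 \ge\int_0^\infty\rho W\dd x\int_0^\infty rS_t\dd x.
\]
The first integral is the left side of \eqref{eq:conductance}, and the
last is \(\pi_l(t)\).  The other two are given by \eqref{eq:W}.
\end{proof}

\subsection{Integration along a ray}

\begin{proposition}[Pointwise comparison]\label{prop:comparison}
Let \(F\) be regular with nondecreasing hazard rate.  For every
\(t\in\R^n\),
\begin{equation}\label{eq:comparison}
 B(t)\le nm_n\,V(\pi(t)).
\end{equation}
Equality holds if \(F\) is exponential.
\end{proposition}

\begin{proof}
By symmetry, assume that \(t_1\le\cdots\le t_n\).  For
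\(0\le\lambda\le1\), let \(q=\pi(\lambda t)\) and \(z=z(q)\).  By
Lemma~\ref{lem:row}, \(q\) is sorted for every \(\lambda\).  Thus \(V(q)\)
is given by the smooth formula \eqref{eq:V} along the entire ray.  Set
\[
 a_{jl}=(z_j-z_l)(t_l-t_j),\qquad j<l.
\]
Lemmas~\ref{lem:derivative} and~\ref{lem:gradient} give
\begin{align*}
 \frac{\mathrm d}{\mathrm d\lambda}B(\lambda t)
 &=\sum_j\left(\frac1n-q_j\right)t_j=\sum_{j<l}q_la_{jl},\\
 \frac{\mathrm d}{\mathrm d\lambda}V(\pi(\lambda t))
 &=\sum_jz_j\sum_{l\ne j}K_{jl}(\lambda t)(t_l-t_j)
 =\sum_{j<l}K_{jl}(\lambda t)a_{jl}.
\end{align*}
Fix \(l\ge2\).  Both factors of \(a_{jl}\) are nonnegative and
nonincreasing in \(j<l\), so the same is true of \(a_{jl}\).  Apply
\eqref{eq:chebyshev} with counting measure on \([l-1]\), and then
Lemma~\ref{lem:conductance} at the prices \(\lambda t\):
\[
 \sum_{j=1}^{l-1}K_{jl}a_{jl}
 \ge\left(\frac1{l-1}\sum_{j=1}^{l-1}K_{jl}\right)\sum_{j=1}^{l-1}a_{jl}
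 \ge\frac{q_l}{nm_n}\sum_{j=1}^{l-1}a_{jl}.
\]
After summation over \(l\), the derivative of \(B(\lambda t)\) is at most
\(nm_n\) times that of \(V(\pi(\lambda t))\).  Both functions vanish at
\(\lambda=0\), which proves \eqref{eq:comparison}.  If the hazard rate is
a constant \(c\), then \(K_{jl}=cq_l\) for \(j<l\) and \(nm_n=1/c\), so
every step is an equality.
\end{proof}

\section{The response to the slope of the hazard rate}
\label{sec:response}

In this section \(F\) satisfies the hypotheses of
Theorem~\ref{thm:smooth}, and \(n\) is large.  The hazard rate need not
be monotone.  Near zero it satisfies
\[
 r(x)=\frac{p(x)}{\Fb(x)}=1+\theta x+O(x^2),\qquad\theta=1+b.
\]
Fix \(x_0>0\) such that this expansion holds and \(1/2\le r\le2\) on
\([0,x_0]\).  As before, \(r=0\) on the negative axis.  Put
\(L=\log^2n\), so that \(e^{-L}\) is smaller than any power of \(1/n\).
We write \(\Ot(a)\) for a quantity bounded in absolute value by
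\(Ca(\log n)^C\), where \(C\) depends only on \(F\).

The argument has three steps.  We first show that typical choice
probabilities confine the prices to an interval of length \(\Ot(1/n)\).
We then expand the hazard rate on that interval.  Last, we evaluate the
coefficient of \(\theta\).

\subsection{Typical prices}

Call a probability vector \emph{typical} if, after sorting,
\begin{equation}\label{eq:typical}
 q_1\le\frac Ln,\qquad q_n\ge e^{-L},\qquad
 \max_k\left|s_k-\left(1-\frac kn\right)\right|\le\frac L{\sqrt n}.
\end{equation}

\begin{lemma}[Typical vectors]\label{lem:typical}
The vector \(\pi(T)\) is typical except with probability \(O(n^{-a})\),
for every fixed \(a\).
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:uniform}, each unsorted coordinate exceeds \(x\)
with probability \((1-x)^{n-1}\).  The first two conditions therefore
fail with probabilities at most \(ne^{-L/2}\) and \(n^2e^{-L}\).  For the
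third, use Lemma~\ref{lem:meanV} and the Dvoretzky--Kiefer--Wolfowitz
inequality \cite{Massart1990}: the empirical distribution function of
\(n-1\) independent uniforms is everywhere within \(\varepsilon\) of the
identity, except with probability at most
\(2e^{-2(n-1)\varepsilon^2}\).  Its value at \(s_k\) is
\((n-k)/(n-1)\), which is within \(1/n\) of \(1-k/n\).  Take
\(\varepsilon=L/(2\sqrt n)\).
\end{proof}

For the rest of the section, fix \(0=t_1\le\cdots\le t_n\) such that
\(q=\pi(t)\) is typical.  It is sorted, by Lemma~\ref{lem:row}.  Write
\(S=S_t\), \(M=M_t\), \(J=J_t\), and
\[
 N(x)=\#\{j:t_j\le x\},\qquad x_*=t_n+\frac{2L}n.
\]
On \([0,x_0]\), the measure \(\Pp(J=j,M\in\mathrm dx)\) has density
\(r(x-t_j)S(x)\).

\begin{lemma}[Localization]\label{lem:local}
We have
\[
 x_*=\Ot(n^{-1}),\qquad S(x_*)\le e^{-L}S(t_n),\qquad
 \int_{x_*}^\infty S(x)\dd x=O(e^{-L}).
\]
\end{lemma}

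\begin{proof}
Let \(\delta=4L/n\).  Since
\[
 \frac Ln\ge q_1\ge\int_0^\delta r(x)S(x)\dd x\ge\frac\delta2S(\delta),
\]
we have \(S(\delta)\le1/2\).  On the other hand,
\(-\log S(\delta)\le2\delta N(\delta)\), so
\(N(\delta)\ge(\log2)/(2\delta)\).  Each of these \(N(\delta)\) columns
has hazard rate at least \(1/2\) on \([\delta,x_0]\).  Hence
\[
 S(\delta+8L\delta)\le e^{-4L\delta N(\delta)}\le4^{-L}<e^{-L}.
\]
Column \(n\) is chosen only if \(M>t_n\), up to a null event, so
\(S(t_n)\ge q_n\ge e^{-L}\).  It follows that \(t_n<\delta+8L\delta\),
which proves the first assertion.

On \([t_n,x_*]\), all \(n\) hazard rates are at least \(1/2\).  This
gives the second assertion.  For \(x\ge x_*\), keeping only the decay of
the first factor of \(S\) gives
\(S(x)\le S(x_*)\Fb(x)/\Fb(x_*)\).  The third assertion follows because
\(F\) has finite mean.
\end{proof}

\subsection{The first-order expansion}

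For \(0\le x\le x_*\), define
\[
 A(x)=\sum_j(x-t_j)_+,\qquad
 G(x)=\int_x^{x_*}S(y)\dd y,\qquad
 R(x)=\sum_jr(x-t_j).
\]
Then \(A'=N\) and \(S'=-RS\) almost everywhere.  By
Lemma~\ref{lem:local} and the expansion of \(r\), uniformly on
\([0,x_*]\),
\begin{gather}
 A=\Ot(N/n),\qquad G/S=\Ot(n^{-1}),\qquad R=N\{1+\Ot(n^{-1})\},
 \label{eq:sizes}\\
 -\log S(x)=A(x)+\theta\int_0^xA(y)\dd y
 +O\Bigl(\sum_j(x-t_j)_+^3\Bigr).\label{eq:logS}
\end{gather}

\begin{lemma}[Linear response]\label{lem:response}
Uniformly on \([0,x_*]\),
\begin{equation}\label{eq:profile}
 S(x)=1-\frac{N(x)}n+\Ot(n^{-1/2}).
\end{equation}
Furthermore,
\begin{equation}\label{eq:response}
 \Psi(t)-\bar t=\frac1n-V(q)+\theta\int_0^{x_*}AG\dd x+\Ot(n^{-5/2}).
\end{equation}
\end{lemma}

\begin{proof}
\medskip\noindent\emph{Comparison of \(s_k\) with the survival function.}
If \(J\ge k\), then \(M>t_k\) almost surely.  Since
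\(s_k=(k-1)q_k+\sum_{j\ge k}q_j\), we obtain the exact identity
\[
 S(t_k)-s_k=\sum_{j<k}\{\Pp(J=j,M>t_k)-q_k\}.
\]
Up to an error of at most \(S(x_*)\le e^{-L}S(t_k)\), the \(j\)-th term is
\[
 \int_{t_k}^{x_*}\{r(x-t_j)-r(x-t_k)\}S(x)\dd x
 =\{\theta(t_k-t_j)+\Ot(n^{-2})\}G(t_k).
\]
Summing over \(j<k\) and using \eqref{eq:sizes} gives
\begin{equation}\label{eq:s-ratio}
 \frac{s_k}{S(t_k)}
 =1-\theta\frac{A(t_k)G(t_k)}{S(t_k)}+\Ot(kn^{-3}),
\end{equation}
where the middle term is \(\Ot(kn^{-2})\).  In particular,
\(S(t_k)=s_k+\Ot(n^{-1})\).  If \(N(x)=k<n\), then \(S(x)\) lies between
\(S(t_{k+1})\) and \(S(t_k)\).  If \(N(x)=n\), it lies between \(0\) and
\(S(t_n)\).  The last condition in \eqref{eq:typical} now proves
\eqref{eq:profile}.

Take logarithms in \eqref{eq:s-ratio} and insert \eqref{eq:logS}.  Since
\(k^2n^{-4}\le kn^{-3}\), the result is
\begin{equation}\label{eq:log-s}
 -\log s_k=A(t_k)+\theta\varphi(t_k)+\Ot(kn^{-3}),\qquad
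 \varphi(x)=\int_0^xA(y)\dd y+\frac{A(x)G(x)}{S(x)}.
\end{equation}

\medskip\noindent\emph{Summation over the ranks.}
For an absolutely continuous function \(f\) with \(f(0)=0\),
\begin{equation}\label{eq:sum}
 \sum_{k=2}^n\frac{f(t_k)}{k(k-1)}
 =\int_0^{x_*}\left(\frac1{N(x)}-\frac1n\right)f'(x)\dd x.
\end{equation}
Indeed, \(t_k>x\) exactly when \(k>N(x)\), and the weights telescope.
For \(f=A\), the right side equals \(\bar t\).  For \(f=\varphi\), we
compute
\[
 \varphi'=A+N\frac GS+A\left(R\frac GS-1\right)
 =N(1+A)\frac GS\{1+\Ot(n^{-1})\}.
\]
The function \((1+A)G/S\) is \(\Ot(n^{-1})\), and so is the length of the
interval.  Hence \eqref{eq:sum} and \eqref{eq:profile} give
\begin{align*}
 \sum_{k=2}^n\frac{\varphi(t_k)}{k(k-1)}
 &=\int_0^{x_*}\left(1-\frac Nn\right)(1+A)\frac GS\dd x+\Ot(n^{-3})\\
 &=\int_0^{x_*}(1+A)G\dd x+\Ot(n^{-5/2}).
\end{align*}
The errors in \eqref{eq:log-s}, weighted by \(1/\{k(k-1)\}\), add up to
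\(\Ot(n^{-3})\).  The definition of \(V\) therefore yields
\begin{equation}\label{eq:V-expansion}
 V(q)=\frac1n-q_1+\bar t+\theta\int_0^{x_*}(1+A)G\dd x+\Ot(n^{-5/2}).
\end{equation}

\medskip\noindent\emph{The cheapest column.}
By Lemma~\ref{lem:local},
\(\Psi(t)=\int_0^\infty S\dd x=G(0)+O(e^{-L})\).  Moreover,
\(\int_0^{x_*}xS(x)\dd x=\int_0^{x_*}G\dd x\).  Thus
\[
 q_1=\int_0^{x_*}r(x)S(x)\dd x+O(e^{-L})
 =\Psi(t)+\theta\int_0^{x_*}G\dd x+\Ot(n^{-3}).
\]
When this is substituted in \eqref{eq:V-expansion}, the two integrals of
\(G\) cancel and \eqref{eq:response} remains.
\end{proof}

\subsection{The logistic integral}

\begin{lemma}[The coefficient of the slope]\label{lem:logistic}
We have
\[
 \int_0^{x_*}AG\dd x=\frac{2\zeta(3)}{n^2}+\Ot(n^{-9/4}).
\]
\end{lemma}

\begin{proof}
Use the variable \(u=1-S(x)\).  It increases strictly from \(0\) to a
value \(u_*\ge1-e^{-L}\), and \(\mathrm du=RS\dd x\).  Integrating the
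last relation in \eqref{eq:sizes} shows that
\[
 A=-\log(1-u)\{1+\Ot(n^{-1})\}.
\]
Put \(\eta=n^{-1/4}\).  Where \(u<\eta\), we have \(A=O(\eta)\) and
\(G=\Ot(n^{-1})\).  Where \(u>1-\eta\), we have \(A=\Ot(1)\) and
\(G=\Ot(\eta/n)\).  As \(x_*=\Ot(n^{-1})\), these two ranges contribute
\(\Ot(\eta n^{-2})\).

For \(\eta\le u\le u_*\), relations \eqref{eq:sizes} and
\eqref{eq:profile} give \(R=nu\{1+\Ot(\eta)\}\).  Hence, for
\(\eta\le u\le1-\eta\),
\[
 G=\int_u^{u_*}\frac{\mathrm du'}R=-\frac{\log u}n\{1+\Ot(\eta)\},
 \qquad
 \mathrm dx=\frac{1+\Ot(\eta)}{nu(1-u)}\dd u.
\]
The central range thus contributes
\[
 \frac{1+\Ot(\eta)}{n^2}
 \int_\eta^{1-\eta}\frac{\log u\,\log(1-u)}{u(1-u)}\dd u.
\]
The integrand has only logarithmic singularities, so extending the
integral to \((0,1)\) changes it by \(\Ot(\eta)\).  By symmetry and
termwise integration, the full integral is
\[
 2\int_0^1\frac{\log u\,\log(1-u)}u\dd u
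 =2\sum_{k\ge1}\frac1k\int_0^1u^{k-1}(-\log u)\dd u=2\zeta(3).
 \qedhere
\]
\end{proof}

\section{Completion of the proofs}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:ifr}]
For \(n=1\), both sides of \eqref{eq:ifr} equal \(\E X_1\).  Let
\(n\ge2\), and suppose first that \(F\) is regular.  Its hazard rate is
then nondecreasing.  Combining Lemma~\ref{lem:row},
Proposition~\ref{prop:comparison}, Proposition~\ref{prop:uniform} and
Lemma~\ref{lem:meanV} gives
\[
 \E C_n-\E C_{n-1}
 \ge m_n-nm_n\,\E V(\pi(T))
 =m_n-nm_n\left(\frac1n-\frac1{n^2}\right)=\frac{m_n}n,
\]
with equality for exponential costs.

Now let \(F\) be any law with increasing failure rate, and put
\[
 Q(u)=\sup\{x:\Fb(x)\ge e^{-u}\},\qquad u\ge0.
\]
This function is finite, nonnegative and nondecreasing.  It is concave
because \(-\log\Fb\) is convex, and so it grows at most linearly.  If
\(\xi\) is a mean-one exponential variable, then \(Q(\xi)\) has law
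\(F\).  For \(0<\varepsilon<1\), define
\[
 P_\varepsilon(u)=\min\{Q(u),u/\varepsilon\}+\varepsilon u,\qquad
 Q_\varepsilon(u)=\frac1{\varepsilon^2}\int_0^{\varepsilon^2}
 \{P_\varepsilon(u+v)-P_\varepsilon(v)\}\dd v.
\]
The function \(P_\varepsilon\) is concave, vanishes at zero, and has
slopes in \([\varepsilon,2/\varepsilon]\).  Hence \(Q_\varepsilon(0)=0\),
and \(Q_\varepsilon'\) is continuous and nonincreasing with values in the
same interval.  The law of \(Q_\varepsilon(\xi)\) has hazard rate
\(1/(Q_\varepsilon'\circ Q_\varepsilon^{-1})\).  It is therefore regular
with nondecreasing hazard rate, and satisfies \eqref{eq:ifr}.

Since \(|Q_\varepsilon-P_\varepsilon|\le2\varepsilon\), dominated
convergence gives \(\E|Q_\varepsilon(\xi)-Q(\xi)|\to0\).  The optimal
assignment costs and the minimum of a row are Lipschitz functions of the
entries.  For fixed \(n\), all three terms in \eqref{eq:ifr} thus
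converge as \(\varepsilon\downarrow0\), which proves the inequality for
\(F\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Put
\[
 D_n=\Psi(T)-\bar T-\frac1n+V(\pi(T)).
\]
By Lemma~\ref{lem:row}, Proposition~\ref{prop:uniform} and
Lemma~\ref{lem:meanV},
\[
 \E C_n-\E C_{n-1}=\frac1{n^2}+\E D_n.
\]
The variable \(D_n\) is unchanged by sorting and translating the prices.
When \(\pi(T)\) is typical, Lemmas~\ref{lem:response}
and~\ref{lem:logistic} therefore give
\[
 D_n=\frac{2\theta\zeta(3)}{n^2}+\Ot(n^{-9/4}),
\]
with a deterministic bound on the error.

It remains to discard the complementary event.  The inequalities
\(\min_jt_j\le\Psi(t)\le\min_jt_j+\E X_1\) and the definition
\eqref{eq:V} show that
\[
 |D_n|\le\E X_1+\sum_{i,j}Y_{ij}+1+|\log s_n|.
\]
The costs have finite variance, and \(s_n\) is distributed as the minimum
of \(n-1\) uniforms, so \(\E D_n^2=O(n^4)\).  By Cauchy--Schwarz and
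Lemma~\ref{lem:typical}, the atypical event contributes less than any
power of \(1/n\).  Since \(\theta=1+b\) and \(9/4>11/5\), the theorem
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The uniform law has increasing failure rate and \(m_n=1/(n+1)\), so the
inequality is a case of Theorem~\ref{thm:ifr}.  The limit is
Theorem~\ref{thm:smooth} with \(b=0\).
\end{proof}

\end{document}
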